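# A short proof that Dunkl canonical invariants deform the elementary symmetric polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berenstein and Burman proved that the elementary canonical invariants of $S_n$ are regular at the singular parameter $c=1/n$, where they become the elementary symmetric polynomials in the centred variables. We give a short elementary proof. The only result from Dunkl theory that it uses is that Dunkl operators commute.

## 1. The theorem

Let $e_k$ and $p_k$ be the elementary symmetric polynomials and the power sums in $x_1,\dots,x_n$. Put
$$z_i=x_i-e_1/n,\qquad \bar e_k=e_k(z_1,\dots,z_n).$$
Let $s_{ij}$ exchange $x_i$ and $x_j$. The Dunkl operators
$$\nabla_i f=\partial_i f-c\sum_{j\ne i}\frac{f-s_{ij}f}{x_i-x_j}$$
commute [3]. By their definition, they lower degree by one, $w\nabla_iw^{-1}=\nabla_{w(i)}$ for $w\in S_n$, and $\sum_i\nabla_i=\sum_i\partial_i$.

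Define
$$(f,g)_c=\bigl(f(\nabla)g\bigr)(0).$$
At $c=0$ this is the Fischer inner product. It is positive definite on real polynomials, and the monomials in any orthonormal coordinate system are orthogonal for it. Gram determinants of $(\cdot,\cdot)_c$ are polynomials in $c$, so evaluation at $c=0$ gives:

> **(G)** Over $\mathbb C(c)$, the form $(\cdot,\cdot)_c$ is nondegenerate on the span of any finite set of real polynomials.

Fix $2\le k\le n$. Let $D_k$ be the $\mathbb C(c)$-span of the products of $e_1,\dots,e_{k-1}$ that have degree $k$. By (G), there is a unique polynomial
$$e_k^{(c)}\in e_k+D_k\qquad\text{with}\qquad (D_k,e_k^{(c)})_c=0,$$
and its coefficients lie in $\mathbb R(c)$. This is the *elementary canonical invariant* of [1]. It is defined there up to a nonzero complex constant; we normalize it as in the examples of [1].

**Theorem** (Berenstein–Burman [1, Theorem 1.5]). *For all $2\le k\le n$, the invariant $e_k^{(c)}$ has no pole at $c=1/n$, and*
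$$\lim_{c\to1/n}e_k^{(c)}=\bar e_k .$$

### Previous work

The only earlier proof I know is the original one [1, Sections 2 and 3]. The difficulty is that $(\cdot,\cdot)_c$ degenerates at $c=1/n$. Berenstein and Burman divide the form by $1-nc$ and prove that the quotient stays anisotropic. For this they use an $\mathfrak{sl}_2$-action, the decomposition into Dunkl harmonics, Dunkl's formula for the form as a weighted integral over the sphere, and continuation in $c$. They deduce that their whole canonical basis is regular at $1/n$, and then identify the limit by a calculation.

For nonsingular $c$, the equations (1) below have a one-dimensional space of symmetric solutions of degree $k$ [2]. That result excludes $c=1/n$. Polynomials killed by all Dunkl operators were studied in [6], and Dunkl classified them for $S_n$ using Murphy elements and nonsymmetric Jack polynomials [5]. Related unitarity theorems are due to Etingof and Stoica [7]. None of these results is used here.

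### What is new

The contribution is the proof. We show directly that the equations (1) still have a one-dimensional solution space at $c=1/n$. Two short arguments do this:

- At $c=1/n$, a combination of Dunkl operators is a sum of positive semidefinite operators for the *ordinary* Fischer product (Lemma 1). The statement of Lemma 1 is a special case of [5].
- Averaging over $S_{n-1}$ then shows that a solution is determined by one number (Lemma 2).

They replace the renormalized form, the $\mathfrak{sl}_2$-theory, the harmonic decomposition and the integral formula. Lemma 3 is a generating-function version, at $c=1/n$, of the calculation in [1, Section 3.4].

Section 2 is the complete proof. Section 3 is not needed for the Theorem. It shows that the same positivity argument also gives the regularity result of [1] for other reflection groups.

## 2. Proof of the Theorem

In the three lemmas, **$c=1/n$** and all polynomials are real.

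**Lemma 1.** *If $f$ is homogeneous of degree at least $2$ and $\nabla_if=0$ for all $i$, then $f=0$.*

*Proof.* Put
$$T_{ij}=(x_i-x_j)(\partial_i-\partial_j)-(1-s_{ij}).$$
Choose orthonormal coordinates $y$ with $y_1=(x_i-x_j)/\sqrt2$. Then $T_{ij}$ multiplies the monomial $y^a$ by
$$2a_1-1+(-1)^{a_1}=4\lfloor a_1/2\rfloor .$$
Hence $(f,T_{ij}f)_0\ge0$, with equality only if $(\partial_i-\partial_j)^2f=0$.

Since $\sum_ix_i\nabla_i=\sum_ix_i\partial_i-c\sum_{i<j}(1-s_{ij})$ and $nc=1$, we have
$$\sum_{i<j}T_{ij}=n\sum_ix_i\nabla_i-e_1\sum_i\nabla_i .$$
This operator kills $f$, so every $(f,T_{ij}f)_0$ vanishes. Writing $f_{ij}=\partial_i\partial_jf$, we obtain
$$f_{ii}+f_{jj}=2f_{ij}\qquad\text{for all }i,j.$$
Sum over $j$ and use $\sum_j\partial_jf=\sum_j\nabla_jf=0$. This gives $nf_{ii}+\sum_jf_{jj}=0$. So the $f_{ii}$ are all equal, and therefore zero. Thus every $f_{ij}$ is zero, and $f=0$. ∎

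Let $H_k$ be the space of homogeneous symmetric polynomials $f$ of degree $k$ that satisfy
$$p_r(\nabla)f=0\qquad(1\le r<k)\tag{1}$$
at $c=1/n$.

**Lemma 2.** $\dim H_k\le1$.

*Proof.* Suppose that $f\in H_k$ and that the number $\partial_1\nabla_1^{k-1}f$ is zero. It suffices to show that $f=0$.

For $q$ homogeneous of degree $k-1$, the polynomial $q(\nabla)f$ is a linear form. Let $\lambda_i(q)=\partial_i\,q(\nabla)f$ be its coefficients. Since $f$ is symmetric,
$$\lambda_i(q)=\lambda_{w(i)}(wq)\qquad(w\in S_n).\tag{2}$$

We claim that $\lambda_1(q)=0$. By (2), we may average $q$ over the permutations of $x_2,\dots,x_n$. Then $q$ is a polynomial in $x_1$ and the power sums $p_r-x_1^r$ with $1\le r<k$. Hence
$$q=a\,x_1^{k-1}+\sum_{r=1}^{k-1}q_rp_r$$
for a constant $a$ and polynomials $q_r$. By (1), $\lambda_1(q)=a\,\partial_1\nabla_1^{k-1}f=0$.

By (2), all the $\lambda_i$ vanish. So every product of $k-1$ Dunkl operators kills $f$. If $f$ were nonzero, Lemma 1, applied successively in degrees $k,k-1,\dots,2$, would give such a product that does not kill $f$. ∎

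**Lemma 3.** $\bar e_k\in H_k$.

*Proof.* Put
$$F=\prod_j(t+z_j)=\sum_m\bar e_m\,t^{n-m},\qquad F_i=\prod_{j\ne i}(t+z_j).$$
Since $F$ is symmetric and $\partial_iz_j=\delta_{ij}-1/n$,
$$\nabla_iF=F_i-\tfrac1n\partial_tF,\qquad\text{and so}\qquad \sum_i\nabla_iF=0 .$$
For $j\ne i$ we have $(F_i-s_{ij}F_i)/(x_i-x_j)=-F_i/(t+z_j)$. Therefore
$$\nabla_iF_i=-\tfrac1n\partial_tF_i+c\,\partial_tF_i=0 .$$
It follows that $\nabla_i^2F=-\frac1n\partial_t\nabla_iF$. Hence, for every $r\ge1$,
$$p_r(\nabla)F=\bigl(-\tfrac1n\partial_t\bigr)^{r-1}\sum_i\nabla_iF=0 .$$
Take the coefficient of $t^{n-k}$. ∎

**Proof of the Theorem.** Let $c$ be a variable again, and let $1\le r<k$. For every homogeneous symmetric $q$ of degree $k-r$ we have $qp_r\in D_k$, so
$$\bigl(q,\;p_r(\nabla)e_k^{(c)}\bigr)_c=\bigl(qp_r,\;e_k^{(c)}\bigr)_c=0 .$$
By (G), applied to the symmetric polynomials of degree $k-r$, the polynomial $e_k^{(c)}$ satisfies (1) identically in $c$.

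Let $N$ be the least integer such that $(c-1/n)^Ne_k^{(c)}$ has no pole at $1/n$. Its value there is a nonzero element of $H_k$. By Lemmas 2 and 3,
$$\lim_{c\to1/n}\,(c-1/n)^Ne_k^{(c)}=\mu\,\bar e_k\qquad\text{for some }\mu\ne0 .$$
Write both sides as polynomials in $e_1,\dots,e_k$ and compare the coefficients of $e_k$. This coefficient is $1$ in $e_k^{(c)}$. It is also $1$ in $\bar e_k$, because $\bar e_k-e_k$ is divisible by $e_1$ and $k\ge2$. Thus $(c-1/n)^N\to\mu\ne0$, which forces $N=0$ and $\mu=1$. ∎

## 3. Complement: other reflection groups

Let $W$ be a finite reflection group on $V=\mathbb R^\ell$, and identify vectors with linear forms. For each reflection $s$ choose a root $\alpha_s$ with $\langle\alpha_s,\alpha_s\rangle=2$. For a conjugation-invariant function $c$ on the reflections, the operators
$$\nabla_yf=\partial_yf-\sum_sc(s)\langle y,\alpha_s\rangle\frac{f-sf}{\alpha_s}$$
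commute [3]. Define $(\cdot,\cdot)_c$ as before. It is $W$-invariant, and (G) holds for the same reason.

**The canonical basis.** Suppose the basic invariants $u_1,\dots,u_\ell$, chosen real, have strictly increasing degrees. Order the monomials $u^a$ inverse lexicographically. By (G), there is a unique way to add to $u^a$ a combination of earlier monomials of the same degree so that the result $b_a$ is orthogonal to those monomials. Any other system of basic invariants has the form $\gamma_iu_i+P_i(u_1,\dots,u_{i-1})$ with $\gamma_i\ne0$. It therefore gives the same $b_a$ up to a constant. This is [1, Theorem 1.1].

**The renormalized form.** Now let $W$ be irreducible, and put $h_c=\frac2\ell\sum_sc(s)$. For constant $c$ this is $hc$, where $h$ is the Coxeter number. A symmetric operator on $V$ commuting with $W$ is scalar, so taking traces gives
$$\sum_sc(s)\langle y,\alpha_s\rangle\alpha_s=h_c\,y .\tag{3}$$
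Hence $\nabla_yv=(1-h_c)\langle y,v\rangle$ for linear $v$. The form $\Phi_c=(\cdot,\cdot)_c/(1-h_c)$ thus equals $\langle\cdot,\cdot\rangle$ in degree one. It also satisfies
$$\Phi_c(x_if,g)=\Phi_c(f,\nabla_ig)\qquad(\deg g=\deg f+1\ge2).\tag{4}$$
So $\Phi_c$ is polynomial in $c$ in every positive degree, and is defined also when $h_c=1$.

The following is the positivity behind [1, Theorem 2.1 and Proposition 3.2].

**Proposition.** *Suppose that $c(s)>0$ for all $s$ and that $h_c\le1$. Then $\Phi_c(f,f)>0$ for every nonzero real homogeneous $f$ of positive degree. Consequently every $b_a$ is regular at such $c$, and in particular at $c=1/h$.*

*Proof.* Put $E=\sum_ix_i\partial_i$ and $T_s=\alpha_s\partial_{\alpha_s}-(1-s)$. By (3),
$$K:=\sum_ix_i\nabla_i=E-\sum_sc(s)(1-s)=(1-h_c)E+\sum_sc(s)T_s .$$
As in Lemma 1, each $T_s$ is self-adjoint and positive semidefinite for the Fischer product. The same then holds for $K$, and $Kf=0$ implies $\partial_\alpha^2f=0$ for every root $\alpha$.

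Suppose $Kf=0$, and let $B$ be the Hessian form of $f$ at any point. For roots $\alpha$ and $\beta$,
$$0=B(s_\alpha\beta,s_\alpha\beta)=-2\langle\alpha,\beta\rangle B(\alpha,\beta).$$
So $B(\alpha,\cdot)$ vanishes on the span $U$ of the roots not orthogonal to $\alpha$. Every reflection preserves $U$, since it either fixes $\alpha$ or has its root in $U$. By irreducibility $U=V$, and so $B=0$. Thus in each degree $d\ge2$ the operator $K$ is diagonalizable over $\mathbb R$ with positive eigenvalues.

We finish with the standard Euler-operator induction on $d$ (compare [4, 6]). The case $d=1$ is clear. In degree $d\ge2$ we have $K=d-\sum_sc(s)(1-s)$. Since $\Phi_c$ is $W$-invariant, distinct eigenspaces of $K$ are $\Phi_c$-orthogonal. It therefore suffices to treat $f\ne0$ with $Kf=\kappa f$ and $\kappa>0$. Then some $\nabla_if$ is nonzero, and (4) and induction give
$$\kappa\,\Phi_c(f,f)=\Phi_c(Kf,f)=\sum_i\Phi_c(\nabla_if,\nabla_if)>0 .$$

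Finally, $b_0=1$. For $a\ne0$, the coefficients of $b_a$ solve a linear system that is polynomial in $c$ and whose matrix is a Gram matrix of $\Phi_c$. This matrix is invertible at the given $c$, so Cramer's rule shows that $b_a$ is regular there. ∎
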